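# Entanglement-Assisted Capacity of Non-Coherent Bosonic Fading Channels in the Low-Brightness Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a known bosonic channel with thermal noise, shared entanglement multiplies the classical capacity by a factor of order $\log(1/E)$, where $E$ is the mean photon number per mode. This paper determines how much of that gain remains when the channel fades and neither terminal knows its state. Existing bounds for this problem do not determine the order of the capacity as $E\to0$. We prove matching bounds, with converses that hold for all entangled inputs. The results are: 1) For block fading over $m$ modes with uniform phase and any amplitude law, we find the capacity per photon up to an error that vanishes as $m\to\infty$ and $E\to0$, at any relative rate. The factor $\log(1/E)$ is replaced by $\log\min\{m,1/E\}$. 2) For Rayleigh fading on a high-loss link with an arbitrary scattering profile, an explicit spectral formula gives the entanglement gain to within an additive constant. The error vanishes in the limit of high loss, low brightness and small spread. 3) The rate given by this formula is achievable for every circularly symmetric fading law with the same spectrum. The main tool is an exact variational formula for the relative entropy at the output of a quantum amplifier.

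## I. Introduction

Entanglement shared in advance can raise the capacity of a noisy electromagnetic link by an unbounded factor [1], [2]. As the signal brightness $E$ tends to zero, the unassisted capacity is linear in $E$, while the assisted capacity is of order $E\log(1/E)$. This effect has motivated work on modulation and receiver design [3], [4], and it changes the scaling law of covert communication [5]. All of these results assume a known complex channel gain. Low brightness, however, is the regime in which the gain is hardest to learn.

We study the entanglement-assisted capacity in the non-coherent setting, where the terminals know only the fading statistics. The aim is to find the gain as a function of both brightness and channel memory.

The closest earlier work is that of Zhuang [6]. It uses the model of Fanizza *et al.* [7], in which an unknown phase stays fixed over $m$ modes. Zhuang finds the capacity exactly in the absence of loss and noise. With loss and noise, he gives bounds and leaves the evaluation open. His upper bound is the capacity of the known channel. His lower bound subtracts from it the entropy, per mode, of the total photon number in a block. These bounds meet as $m\to\infty$ at fixed $E$. At fixed $m$ and small $E$, the upper bound is of order $E\log(1/E)$ and the lower bound is negative. For amplitude fading, [6] gives a lower bound only.

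In related work, Catalano *et al.* [8] study the assisted capacity of memoryless pure-loss channels with random transmissivity. Pirandola and Spedalieri [9] treat two-way capacities under fading, and Chen and Zhuang [10] treat the detection of fading targets. We know of no earlier converse that identifies the cost of finite coherence on the noisy channel, and of no capacity formula for a general Doppler spectrum.

This paper makes three contributions. First, we determine the low-brightness capacity of the channel in [6], including the constant term, for every amplitude law. In particular, the capacity per photon is finite at every finite coherence length. Second, we treat time- and frequency-selective Rayleigh fading on high-loss links, where the gain turns out to be governed by the entropy of the scattering profile. Third, we show that the same rate is achievable for all circularly symmetric fading laws with that profile.

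The proofs start from the entropy production of a thermal semigroup [11], written with logarithmic means as in [12]. We put it in a variational form of Kosaki's type [13]. The resulting identity plays the role of the relation between information and mean-square error in [14]. Its optimizer can be viewed as an estimator of the received signal, and the Rayleigh converse bounds all such estimators by an argument of van Trees type [15].

Section II describes the channel models, and Section III states the capacity results. Section IV discusses their implications, and Section V concludes. The main proofs are in the Appendix.

## II. System Setup

Logarithms are natural. We write $S$, $D$ and $I$ for von Neumann entropy, relative entropy and mutual information. The Shannon and binary entropies are $H$ and $H_2$, and
$$g(y)=(1+y)\log(1+y)-y\log y\le y\,[1+\log(1+1/y)].$$

### A. Bosonic Fading Channel Modeling

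A block consists of $m$ modes. Mode $i$ is multiplied by a gain $h_i$ with $|h_i|\le1$ and is received with $N>0$ thermal photons, as in [6]. The vector $h$ is drawn independently in each block and is unknown to both terminals. Its law is *circularly symmetric*: $e^{\mathrm i\phi}h$ has the law of $h$ for every real $\phi$. Put
$$G=N+1,\qquad x=N/G,\qquad \kappa=\mathbb E|h_i|^2>0,\qquad \eta=\kappa/G .$$

Given $h$, the channel is a pure-loss stage $A\to B'$ with amplitudes $h_i/\sqrt G$, followed by a quantum-limited amplifier $\mathcal A:B'\to B$ of gain $G$ on each mode. The annihilation operators of $B'$ and $B$ are $a_i$ and $b_i$. The vacuum input produces the product thermal state $\tau$, in which each photon number has law $(1-x)x^k$.

Let $C(E)$ be the entanglement-assisted classical capacity per mode with at most $E$ input photons per mode on average. The coding theorem [1], [16] gives
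$$C(E)=\frac1m\sup I(R;B).\tag{1}$$
The supremum is over pure states of $RA$ with mean photon number at most $mE$ in $A$.

Throughout, we fix $N_0>0$ and assume $N\ge N_0$. Unless stated otherwise, **constants in $O(\cdot)$ depend only on $N_0$**.

### B. Block Fading and Selective Fading

In *block fading*, $h_1=\dots=h_m$. The common phase is uniform and the amplitude law is arbitrary.

In *selective fading*, the modes are indexed by a finite abelian group of order $m$ with characters $\chi_l$, and
$$\mathbb E[h_i\bar h_r]=\sum_l\kappa_l\,\chi_l(i)\overline{\chi_l(r)},\qquad \sum_l\kappa_l=\kappa.\tag{2}$$
For a cyclic group, $\{\kappa_l\}$ is a Doppler spectrum. For a time–frequency grid, it is a delay–Doppler scattering profile. The covariance of $h/\sqrt G$ has eigenvalues
$$\sigma_l=m\kappa_l/G .$$
Every function of this covariance matrix has a constant diagonal.

In *selective Rayleigh fading*,
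$$h^0_i=\sum_l\beta_l\chi_l(i),\qquad h_i=\frac{h_i^0}{\max\{1,|h_i^0|\}},\tag{3}$$
where the $\beta_l\sim\mathcal{CN}(0,\kappa_l)$ are independent. In this model, $\kappa$, $\kappa_l$, $\eta$ and $\sigma_l$ refer to $h^0$.

*Remark 1:* The limiter in (3) is needed because a passive link has gain at most one. It acts on a given mode with probability $e^{-1/\kappa}$.

## III. Entanglement-Assisted Capacity of the Non-Coherent Channel

Two results for a known constant gain serve as benchmarks. The unassisted capacity is $g(N+\kappa E)-g(N)$ [17], whose slope at $E=0$ lies between $\eta$ and $\eta/x$. The assisted capacity [1], [2] satisfies
$$C_{coh}(E)=\eta E\log(1/E)+O(E),\qquad E\to0 .$$
We therefore call $C(E)/(\eta E)$ the *entanglement gain*.

The first lemma reduces (1) to inputs with a fixed photon number. It compares the output with the response to the vacuum, as in the theory of capacity per unit cost [18].

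**Lemma 1.** In (1), the state of $A$ may be taken diagonal in the Fock basis, with mean photon number exactly $mE$. For block fading, its $n$-photon component may also be taken maximally mixed. Let $q_n$ be the weight of that component, let $\rho^{(n)}_{RB}$ be the output for its purification, and put
$$D_n=D\big(\rho^{(n)}_{RB}\,\big\|\,\rho^{(n)}_R\otimes\tau\big).$$
Then $I(R;B)\le\sum_{n\ge1}q_nD_n$.

*Proof:* See Appendix A.

The next lemma evaluates such relative entropies. Define
$$\psi(y)=\int_0^1\frac{ds}{s+(1-s)/y}=\frac{y\log y}{y-1}.$$
The logarithmic mean is at least the geometric mean, so
$$\psi(y)\le\log y+y^{-1/2},\qquad \psi(y)\le y^{1/2}.\tag{4}$$

**Lemma 2.** Let $R$ be finite-dimensional. Let $\rho'$ be a state of $RB'$ that has bounded photon number in $B'$ and commutes with the total photon number of $B'$. Let $\rho'_t$ be its image under pure loss of transmissivity $t$ on every mode, and let $\rho_t=\mathcal A(\rho_t')$. Then
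$$D(\rho_1\|\rho_R\otimes\tau)=\int_0^1\!\!\int_0^1\sum_i\sup_Z\Big\{2\,\mathrm{Re}\,\mathrm{tr}[Z^\dagger\mathcal A(a_i\rho'_t)]-s\,\mathrm{tr}[Z^\dagger Z\rho_t]-(1-s)x\,\mathrm{tr}[ZZ^\dagger\rho_t]\Big\}\,ds\,\frac{dt}t.\tag{5}$$
The supremum is over finite-rank operators on $RB$. It is unchanged if we also admit polynomials in the $b_r$ with coefficients acting on $R$.

Deleting $\mathcal A$ and replacing $\rho_t$ by $\rho'_t$ in (5), with $Z$ now acting on $RB'$, gives an upper bound. Consequently, if $\rho_t'$ has eigenvalues $p_\mu$ and eigenvectors $|\mu\rangle$, then
$$D(\rho_1\|\rho_R\otimes\tau)\le\int_0^1\sum_{i,\mu,\nu}|\langle\nu|a_i|\mu\rangle|^2\,p_\mu\,\psi\Big(\frac{p_\mu}{xp_\nu}\Big)\frac{dt}t,\tag{6}$$
where terms with $p_\mu\langle\nu|a_i|\mu\rangle=0$ are omitted.

*Proof:* See Appendix B.

Any choice of $Z$ in (5) gives a lower bound on the relative entropy. To state the resulting rate, let
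$$z(\sigma)=\frac{\sigma}{1+\sigma E},\qquad \Gamma(E)=\sum_l\frac{\kappa_l}{\kappa}\int_0^1\log\Big(1+\frac{z(t\sigma_l)}{x}\Big)dt .\tag{7}$$

**Proposition 1.** For every circularly symmetric fading law with covariance (2) and every $0<E<1$,
$$\frac{C(E)}{\eta E}\ge\Gamma(E)-O\big(\eta+\sqrt E\big).$$

*Proof:* See Appendix C.

The block fading result is expressed through the following function.

**Definition 1.** Given $h_1$, let $J_n$ be binomial with parameters $n$ and $|h_1|^2/G$. Using the unconditional law of $J_n$, define
$$\Lambda(n)=H(J_n)+\mathbb E\log\frac{n!}{(n-J_n)!},\qquad n=0,1,2,\dots$$
Let $\check\Lambda$ be the lower convex envelope of $\Lambda$ on $[0,\infty)$.

We have $\mathbb EJ_n=\eta n$, $H(J_n)\le g(\eta n)$ and $(n/e)^j\le n!/(n-j)!\le n^j$. Hence
$$\eta n(\log n-1)\le\Lambda(n)\le\eta n\,[\log(n+1/\eta)+1].\tag{8}$$

The two main results follow.

**Theorem 1.** For block fading with any amplitude law, any $m\ge1$ and any $E>0$,
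$$\frac{C(E)}{\eta E}=\log\frac mx-\frac{\check\Lambda(mE)}{\eta mE}+O\left(\sqrt{E+\frac1{\eta m}}\right).\tag{9}$$

*Proof:* See Appendix D.

**Theorem 2.** Consider selective Rayleigh fading with any profile $\{\kappa_l\}$, and let $0<E<1$. Put
$$M=3+\frac{\min\{m,1/E\}}{\eta},\qquad \delta=16\,\kappa\log M,$$
and assume $\delta\le1$. Then
$$\frac{C(E)}{\eta E}=\Gamma(E)+O(\varepsilon),\qquad \varepsilon=\delta+\sqrt E+\sum_l\frac{\kappa_l}{\kappa}\,(1+\sigma_l)^{-1/2}.\tag{10}$$
In particular, $\varepsilon\le3$, so $\Gamma(E)$ is within an additive constant of the entanglement gain.

*Proof:* See Appendix E.

## IV. Discussion of Results

### A. Coherence Needed for the Logarithmic Gain

Theorem 1 is uniform in $m$ and $E$. It therefore covers coherence lengths that grow as a power of $1/E$, a scaling studied for classical channels in [19].

**Corollary 1.** Fix $N$ and the block fading law. Uniformly in $m\ge1$ and $0<E\le1$,
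$$C(E)=\eta E\log\min\{m,1/E\}+O(E),$$
where the constant may also depend on $\eta$. If $m=\lceil E^{-\gamma}\rceil$ with $\gamma\ge0$, then $C(E)/C_{coh}(E)\to\min\{\gamma,1\}$ as $E\to0$.

*Proof:* The lower bound in (8) is convex and $\Lambda\ge0$, so $\check\Lambda(\lambda)\ge\eta\lambda\max\{0,\log\lambda-1\}$. Also,
$$\check\Lambda(\lambda)\le\frac{\lambda}{\lceil\lambda\rceil}\Lambda(\lceil\lambda\rceil)\le\eta\lambda\,[\log(\lambda+1+1/\eta)+1].$$
Insert these bounds in (9) with $\lambda=mE$. ∎

At any fixed coherence length, the capacity per photon is thus finite. For example, $O(\sqrt n)$ photons spread over $n$ modes carry only $O(\sqrt n)$ nats. On a known channel the same budget carries order $\sqrt n\log n$ nats, which is the origin of the covert scaling law in [5].

### B. Phase Noise Without Amplitude Fading

A constant amplitude gives the thermal-loss dephasing channel of [6]. In this case $J_n$ is binomial with parameters $n$ and $\eta$, and
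$$\Lambda(n)=nH_2(\eta)+\mathbb E\log J_n! .$$
The second difference of this sequence is $\eta^2\,\mathbb E\log\frac{J_n+2}{J_n+1}>0$, so $\check\Lambda$ is its linear interpolation. For $mE\le1$,
$$\frac{C(E)}E=\eta\log\frac mx-H_2(\eta)+O\Big(\sqrt{\eta/m}\Big).$$
The proof attains this rate by leaving some blocks empty and sending one photon in each of the others. That photon is maximally entangled with the receiver over the $m$ modes, as in Lloyd's illumination scheme [20].

### C. Role of the Scattering Profile

We have $\frac12\min\{\sigma,1/E\}\le z(\sigma)\le\min\{\sigma,1/E\}$, and $tz(\sigma)\le z(t\sigma)\le z(\sigma)$ for $0\le t\le1$. These inequalities simplify (10).

**Corollary 2.** Under the hypotheses of Theorem 2,
$$\frac{C(E)}{\eta E}=\sum_l\frac{\kappa_l}{\kappa}\log\big(1+\min\{\sigma_l,1/E\}\big)+O(1).$$

The paths fall into three classes. Those with $\sigma_l\le1$ give no logarithmic gain. Those with $\sigma_l\ge1/E$ give the full gain of a known channel. If all nonzero $\sigma_l$ lie between these limits, then
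$$\frac{C(E)}{\eta E}=\log(\eta m)-H\big(\{\kappa_l/\kappa\}\big)+O(1).$$
For a profile that is flat on a fraction $\Delta$ of the delay–Doppler bins, the gain is $\log(1+\min\{\eta/\Delta,1/E\})+O(1)$. A large gain therefore requires $\Delta\ll\eta$, which is stronger than the usual underspread condition $\Delta\ll1$.

When every nonzero $\sigma_l$ is at least one, we may replace $\log(1+z/x)$ by $\log(z/x)$ in (7), since the difference is at most $z^{-1/2}$. Using $g'(y)=\log(1+1/y)$, we obtain
$$C(E)=\eta E\log\frac1{xE}-\frac1m\sum_l g(\sigma_lE)+O(\varepsilon\eta E).$$
The sum is the cost of not knowing the channel. It is the counterpart of the penalty $\int\log(1+\mathsf{SNR}\cdot S(f))\,df$ for a classical channel with spectrum $S(f)$ [21].

### D. Scope of the Channel Model

The selective model has no crosstalk between modes. This is the standard idealization of an underspread channel [21], and we do not bound its modeling error. The condition $\delta\le1$ restricts Theorem 2 to high-loss links, but it allows $m\to\infty$ at fixed $E$. Theorem 1 and Proposition 1 need no such condition. The assumption $N\ge N_0$ excludes the pure-loss limit.

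## V. Conclusions

We have determined the low-brightness entanglement-assisted capacity for non-coherent block fading and for selective Rayleigh fading on high-loss links. The unbounded gain found for known channels depends on unlimited coherence. Under fading, it saturates at a level set by the coherence length or by the entropy of the scattering profile.

Three problems remain open: the exact capacity at moderate brightness, a converse matching Proposition 1 for Wiener phase noise, and the extension to channels that mix modes.

## Appendix

### A. Proof of Lemma 1

The mutual information in (1) is a nonnegative concave function of the state of $A$. Mixing in a very bright state with a very small weight raises the mean photon number to $mE$ at an arbitrarily small loss.

The channel is covariant under separate phase rotations of the modes. Averaging the input over these rotations makes it Fock-diagonal and cannot reduce the mutual information. Block fading is covariant under the group $U(m)$ of passive transformations, which acts irreducibly on each $n$-photon space. Averaging over $U(m)$ gives the second claim.

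Purify the input in the Fock basis. Circular symmetry removes all output coherences between different input photon numbers, so $\rho_{RB}=\bigoplus_nq_n\rho_{RB}^{(n)}$. The lemma follows from $D_0=0$ and
$$I(R;B)=D(\rho_{RB}\|\rho_R\otimes\tau)-D(\rho_B\|\tau).\tag{11}$$
∎

For later use we record the state after the loss stage. Let the $n$-photon input have Fock distribution $P$, and let the loss amplitudes be $v_i$ with $|v_i|<1$. For multi-indices $k$ and $j$ counting lost and surviving photons, put
$$F_k=\sum_j\Big[P(k+j)\prod_i\tbinom{k_i+j_i}{j_i}\Big]^{1/2}v^j\,|k+j\rangle_R|j\rangle_{B'},\qquad w_k=\prod_i(1-|v_i|^2)^{k_i}.$$
The state of $RB'$ is $\sum_kw_kF_kF_k^\dagger$. If $\bar n_i$ is the mean input photon number in mode $i$ and $e_i$ is the $i$th unit vector, then
$$a_iF_k=v_i\sqrt{k_i+1}\,F_{k+e_i},\qquad \sum_kk_iw_k\|F_k\|^2=(1-|v_i|^2)\,\bar n_i.\tag{12}$$

### B. Proof of Lemma 2

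Let $V$ be the amplifier isometry and let $f_i$ annihilate its environment modes. Omitting the mode index,
$$Va^\dagger=G^{-1/2}b^\dagger V,\qquad fV=\sqrt x\,b^\dagger V,\qquad Va=(\sqrt G\,b-\sqrt N f^\dagger)V.$$
Tracing out the environment gives
$$\mathcal A(a^\dagger X)=G^{-1/2}b^\dagger\mathcal A(X),\qquad \mathcal A(aX)=\sqrt G\,\big(b\,\mathcal A(X)-x\,\mathcal A(X)\,b\big).\tag{13}$$
Since $x+1/G=1$, these identities and their adjoints imply $\mathcal A([a^\dagger,X])=\sqrt G\,[b^\dagger,\mathcal A(X)]$.

We first justify differentiation in $t$. Restrict $R$ to the support of $\rho_R$, and let $n$ bound the photon number in $\rho'$. By (13), $\rho_t$ is a direct sum of finite blocks indexed by the photon number $k$ of $B$. Block $k$ and its derivative in $t$ have trace norm at most $x^k$ times a polynomial in $k$. Moreover, $\rho_t\ge(1-t)^n\rho_R\otimes\tau$, because all photons may be lost. Hence the operator
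$$\Xi=\log\rho_t-\log(\rho_R\otimes\tau)$$
has norm growing at most logarithmically in $k$ on block $k$, locally uniformly for $t<1$. It follows that $D(t)=D(\rho_t\|\rho_R\otimes\tau)$ can be differentiated block by block on $(0,1)$. The exponential decay also makes it continuous on $[0,1]$, and $D(0)=0$.

Pure loss satisfies
$$t\,\partial_t\rho'_t=\tfrac12\sum_i\big([a_i^\dagger,a_i\rho_t']+\text{h.c.}\big).$$
With $Y_i=\mathcal A(a_i\rho'_t)$, we obtain
$$tD'(t)=\sqrt G\,\mathrm{Re}\sum_i\mathrm{tr}\big(Y_i[\Xi,b_i^\dagger]\big).$$
Take an eigenbasis of $\rho_t$ that respects the blocks, with eigenvalues $p_\mu$. By (13) and $[\log\tau,b_i^\dagger]=(\log x)b_i^\dagger$,
$$\langle\nu|Y_i|\mu\rangle=\sqrt G\,\langle\nu|b_i|\mu\rangle(p_\mu-xp_\nu),\qquad \langle\mu|[\Xi,b_i^\dagger]|\nu\rangle=\overline{\langle\nu|b_i|\mu\rangle}\,\log\frac{p_\mu}{xp_\nu}.$$
Therefore
$$tD'(t)=\int_0^1\sum_{i,\mu,\nu}\frac{|\langle\nu|Y_i|\mu\rangle|^2}{sp_\mu+(1-s)xp_\nu}\,ds .$$
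The supremum in (5) can be taken separately over each matrix entry $\langle\nu|Z|\mu\rangle$, and it gives exactly this sum. This proves (5). The entrywise bound also applies to polynomial $Z$, for which all the traces converge.

For the upper bound, put $Z'=\mathcal A^\dagger(Z)$. The linear term in (5) equals $2\,\mathrm{Re}\,\mathrm{tr}[Z'^\dagger a_i\rho'_t]$. The Kadison–Schwarz inequality gives $\mathcal A^\dagger(Z^\dagger Z)\ge Z'^\dagger Z'$ and $\mathcal A^\dagger(ZZ^\dagger)\ge Z'Z'^\dagger$, which proves the second assertion. Maximizing entrywise in an eigenbasis of $\rho'_t$ and integrating over $s$ gives (6). ∎

### C. Proof of Proposition 1

Use the input $\sqrt{1-E}\,|00\rangle+\sqrt E\,|11\rangle$ on each pair $R_iA_i$. Circular symmetry ensures that Lemma 2 applies. Fix $s$ and $t$, and let $u=\sqrt{t/G}\,h$. Its covariance $\Sigma$ has eigenvalues $t\sigma_l$.

Given $h$, the pairs are in a product state. Before amplification, pair $i$ is in the state
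$$|\phi_i\rangle\langle\phi_i|+E(1-|u_i|^2)|10\rangle\langle10|,\qquad |\phi_i\rangle=\sqrt{1-E}\,|00\rangle+\sqrt E\,u_i|11\rangle.$$
Let $c_i=|0\rangle\langle1|$ act on $R_i$, and put $X_i=c_ib_i/\sqrt G$. We have $\mathcal A^\dagger(b_i)=\sqrt G\,a_i$ and $\mathcal A^\dagger(b_i^\dagger b_i)=Ga_i^\dagger a_i+N$. The output moments given $h$ therefore satisfy
$$\langle X_i\rangle=\sqrt{E(1-E)}\,u_i,\qquad \langle X_i^\dagger X_i\rangle-|\langle X_i\rangle|^2\le E(x+E),\qquad \langle X_iX_i^\dagger\rangle=1-E.$$

Let $W$ be a real function of $\Sigma$ with zero diagonal, and choose
$$Z_i=c_i^\dagger\sum_rW_{ir}X_r .$$
The sum acts only on pairs other than $i$, so the traces in (5) factor given $h$. Averaging over $h$ gives
$$\sum_i\mathrm{tr}[Z_i^\dagger\mathcal A(a_i\rho_t')]=E(1-E)\,\mathrm{tr}(W\Sigma),$$
$$\sum_i\mathrm{tr}[Z_i^\dagger Z_i\rho_t]\le E(1-E)\,\mathrm{tr}\big(W^2(\Sigma+x+E)\big),$$
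$$\sum_i\mathrm{tr}[Z_iZ_i^\dagger\rho_t]\le E(1-E)\,\mathrm{tr}\big(W^2(E\Sigma+1)\big).$$
Put $\Omega=(s+xE)\Sigma+x$. The sum over $i$ in (5) is then at least
$$E(1-E)\,\mathrm{tr}\big[2W\Sigma-(1+E/x)W^2\Omega\big].$$

Let $\bar w$ be the common diagonal entry of $\Sigma\Omega^{-1}$, and take $W=(\Sigma\Omega^{-1}-\bar w)/(1+E/x)$. The last expression becomes
$$\frac{E(1-E)}{1+E/x}\big[\mathrm{tr}(\Sigma^2\Omega^{-1})-\bar w^2\,\mathrm{tr}\,\Omega\big].$$
Here $0\le\bar w\le t\eta/x$ and $\mathrm{tr}\,\Omega\le3m$. Also,
$$\int_0^1\frac{\sigma^2\,ds}{(s+xE)\sigma+x}=\sigma\log\Big(1+\frac{z(\sigma)}x\Big).$$
Integrating over $s$ and $t$ yields
$$D(\rho_{RB}\|\rho_R\otimes\tau)\ge\eta mE\Big[\frac{1-E}{1+E/x}\,\Gamma(E)-O(\eta)\Big].$$
Since $\Gamma(E)\le\log(1+1/(xE))$, the factor in front of $\Gamma(E)$ costs $O(\sqrt E)$.

It remains to bound the last term of (11). Given $h$, the state of $B$ is a product. By (13), its $i$th factor is diagonal, with density $1+\epsilon_i(b_i^\dagger b_i/N-1)$ relative to the thermal state, where $\epsilon_i=E|h_i|^2/G$. The $\chi^2$-divergence of this factor is $\epsilon_i^2/x$. Convexity then gives $D(\rho_B\|\tau)\le m\eta E^2/x$, and (11) completes the proof. ∎

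### D. Proof of Theorem 1

*Step 1: Fixed photon number.* Let the input be maximally mixed on the $n$-photon space, with $n\ge1$. This space has dimension $d_n=\binom{m+n-1}{n}$. Let $P_j=P_j(t)$ be the probability of $j$ photons in $\rho_t'$. It is a mixture of binomial laws with parameter $t|h_1|^2/G$. Thus $P_j>0$ for $t>0$ and $0\le j\le n$, and
$$\sum_jjP_j=t\eta n,\qquad tP_j'=jP_j-(j+1)P_{j+1}.\tag{14}$$

The vectors $F_k$ with $|k|=n-j$ are orthogonal and depend on $h_1$ only through a common scalar factor. Their norms are equal, by Vandermonde's identity. The $j$-photon block of $\rho'_t$ therefore has the single nonzero eigenvalue $P_j/d_{n-j}$. By (12), each $a_i$ maps its support into that of block $j-1$. Hence (6) gives
$$D_n\le\int_0^1\sum_{j=1}^njP_j\,\psi(y_j)\frac{dt}t,\qquad y_j=\frac{P_j}{xP_{j-1}}\cdot\frac{m+n-j}{n-j+1}.$$

Define
$$K(t)=\sum_jP_j\log\frac{P_j\,d_n}{x^j\,d_{n-j}}.$$
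Then $K(0)=0$, and (14) gives $tK'(t)=\sum_jjP_j\log y_j$. With $\omega=\min\{1,n/m\}$, the Cauchy–Schwarz inequality gives
$$\sum_jjP_jy_j^{-1/2}\le\Big(t\eta n\cdot\omega\sum_jjP_{j-1}\Big)^{1/2}\le\sqrt{t\eta n\,\omega}+t\eta n\sqrt\omega .$$
By (4), it follows that
$$D_n\le K(1)+\eta n\Big(\frac2{\sqrt{\eta m}}+\sqrt\omega\Big).\tag{15}$$

For the reverse inequality, let $Q$ be the environment of the amplifier. The Araki–Lieb inequality gives
$$S(RB)\le S(RB')+S(Q)\le S(RB')-\mathrm{tr}[\rho_Q\log\tau].$$
The mean photon numbers of $B$ and $Q$ differ by $\eta n$. Therefore
$$D_n\ge S(R)-S(RB')+\eta n\log(1/x)=K(1).\tag{16}$$
Finally,
$$\frac{d_n}{d_{n-j}}=\prod_{r=0}^{j-1}\frac{m+n-1-r}{n-r},$$
and each numerator lies between $m$ and $m+n$. Hence
$$0\le K(1)-\big[\eta n\log(m/x)-\Lambda(n)\big]\le\eta n\log(1+n/m).\tag{17}$$

*Step 2: The output marginal.* Fix $h_1$ and apply (6) with $R$ trivial. By $U(m)$ symmetry, the $j$-photon block has eigenvalue $P_j/d_j$, where $P_j$ is now binomial with parameter $b=t|h_1|^2/G\le1/G$. The argument of $\psi$ is
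$$\frac{(n-j+1)\,b}{x(1-b)(m+j-1)}\le\frac{n}{xNm}.$$
The second bound in (4), followed by convexity in the law of $h_1$, gives
$$D(\rho_B^{(n)}\|\tau)=O\big(\eta n\sqrt{n/m}\big).\tag{18}$$

*Step 3: Optimizing the photon number.* Put $\lambda=mE$ and $n_0=\lambda+1/\eta$, so that the error in (9) is $O(\sqrt{n_0/m})$. Let $L$ be a supporting line of $\check\Lambda$ at $\lambda$, with slope $c$. Then $L(n)\le\Lambda(n)$ for all integers $n\ge0$. In particular $L(0)\le0$, so $L(n)\le cn$.

Take $n_1=\lceil2n_0\rceil$. By (8) and the convexity of its lower bound,
$$c\,(n_1-\lambda)\le\Lambda(n_1)-\check\Lambda(\lambda)\le\eta\big[n_1\log(4en_0)-\lambda\log(\lambda/e)\big].$$
We have $n_1-\lambda\ge n_1/2\ge n_0$ and $\lambda\log(en_0/\lambda)\le n_0$. It follows that $c\le\eta(\log n_0+6)$. With $n_*=e^7n_0$, (8) now yields
$$\Lambda(n)-L(n)\ge\eta n\max\{0,\log(n/n_*)\}.\tag{19}$$

For the converse, (15) and (17) give $D_n\le\eta n\log(m/x)-\Lambda(n)+\eta n\,\varrho(n)$, where
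$$\varrho(n)=\frac2{\sqrt{\eta m}}+\log\Big(1+\frac nm\Big)+\min\Big\{1,\sqrt{\frac nm}\Big\}.$$
The function $\varrho$ is increasing, and its derivative with respect to $\log n$ is at most one. Thus $\varrho(n)\le\varrho(n_*)+\max\{0,\log(n/n_*)\}$. By (19),
$$D_n\le\eta n\log(m/x)-L(n)+\eta n\,\varrho(n_*)\qquad\text{for all }n\ge0 .$$
The right side is affine in $n$, and $\varrho(n_*)=O(\sqrt{n_0/m})$. Averaging as in Lemma 1 proves the upper bound in (9).

For achievability, note that $\Lambda$ grows superlinearly. Hence $\lambda$ is a convex combination of at most two integers at which $\Lambda=L$. By (19), these integers are at most $n_*$. For each of them, (11) and (16)–(18) give
$$I(R;B)\ge\eta n\log(m/x)-L(n)-O\big(\eta n\sqrt{n_0/m}\big).$$
Time sharing between them proves the lower bound. ∎

### E. Proof of Theorem 2

We repeatedly use $1/M\le\eta\le\kappa$ and $(\log M)/M\le\delta$.

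*Step 1: Achievability.* Let $\alpha=\mathbb E[h_i\bar h_i^0]/\kappa$. Then
$$1-(1+1/\kappa)e^{-1/\kappa}\le\alpha\le1 .$$
Since $\mathbb E[h^0_r\mid h^0_i]$ is a multiple of $h_i^0$, the vector $h-\alpha h^0$ is uncorrelated with $h^0$. The covariance of $h$ is translation invariant, so it has the form (2), and the corresponding eigenvalues are at least $\alpha^2\sigma_l$.

The function $\sigma\mapsto\log(1+z(\sigma)/x)$ is increasing and concave, and it vanishes at zero. Proposition 1 therefore gives
$$\frac{C(E)}{\eta E}\ge\alpha^4\,\Gamma(E)-O\big(\eta+\sqrt E\big).$$
We have $\Gamma(E)=O(\log M)$ and $1-\alpha^4=O(\kappa)$. The factor $\alpha^4$ thus costs $O(\delta)$, which proves the lower bound in (10).

*Step 2: Removing large gains.* For the converse, take an input as in Lemma 1. Choose a smooth function $\zeta:[0,\infty)\to[0,\pi/2]$ that equals $0$ on $[0,\sqrt\delta/2]$, equals $\pi/2$ on $[\sqrt\delta,\infty)$, and satisfies $|\zeta'|\le4/\sqrt\delta$. Given $h^0$, flag each mode $i$ independently with probability $\sin^2\zeta(|h_i^0|)$. Let $\mathcal F$ be the flagged set, and let $\pi_{\mathcal F}$ be its probability given $h^0$.

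A mode is flagged with probability at most $e^{-\delta/(4\kappa)}=M^{-4}$. On unflagged modes, $h_i=h_i^0$ and $|h_i|^2\le\delta$.

By convexity, $D_n$ is at most the average of its values conditioned on $\mathcal F$. Write $B_1$ and $B_2$ for the unflagged and flagged outputs. Given $\mathcal F$,
$$D(\rho_{RB}\|\rho_R\otimes\tau)=D(\rho_{RB_1}\|\rho_R\otimes\tau)+I(RB_1;B_2)+D(\rho_{B_2}\|\tau).\tag{20}$$
By data processing, the middle term is at most $2S(B_2')\le2\sum_{i\in\mathcal F}g(\bar n_i)$. The vacuum minimizes the output entropy of every tensor power of the amplifier [17]. Hence the last term is at most $\log(1/x)\sum_{i\in\mathcal F}\bar n_i$.

Concavity gives $\sum_ig(\bar n_i)\le mg(n/m)$ and $\sum_nq_ng(n/m)\le g(E)$. We also have $mg(n/m)\le n[1+\log(1+m)]$ for $n\ge1$. After averaging over $n$ and $\mathcal F$, the last two terms of (20) therefore contribute
$$O(M^{-4}mE\log M)=O(\delta\eta mE).$$
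It remains to bound the average $\bar D$ of the first term.

*Step 3: Splitting the gain.* The first term of (20) is the relative entropy for the channel whose flagged gains are set to zero. We apply the variational upper bound of Lemma 2 to each pair $(n,\mathcal F)$ with $n\ge1$.

Fix $s,t\in(0,1)$. Let $u=\sqrt{t/G}\,h^0$, a Gaussian vector whose covariance $\Sigma$ has eigenvalues $t\sigma_l$. Define $F_k$ and $w_k$ as in Appendix A, with $v_i=u_i\mathbf 1\{i\notin\mathcal F\}$, and write
$$\mathsf M[\,\cdot\,]=\sum_{n\ge1}q_n\,\mathbb E\sum_{\mathcal F,k}\pi_{\mathcal F}\,w_k\,[\,\cdot\,].$$
The operators $Z_i$ may depend on $(n,\mathcal F)$ but not on $u$. It suffices to consider families that vanish for all but finitely many $n$. By (12), the averaged objective is
$$2\,\mathrm{Re}\,T-sU_1^2-(1-s)xU_2^2,\tag{21}$$
where
$$T=\mathsf M\Big[\sum_{i\notin\mathcal F}\sqrt{k_i+1}\,u_i\,\langle Z_iF_k,F_{k+e_i}\rangle\Big],$$
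$$U_1^2=\mathsf M\Big[\sum_i\|Z_iF_k\|^2\Big],\qquad U_2^2=\mathsf M\Big[\sum_i\|Z_i^\dagger F_k\|^2\Big].$$
Inner products are antilinear in the first argument.

Let $W_1,W_2,W_3$ be real functions of $\Sigma$ that sum to the identity. Split $T=T_1+T_2+T_3$ by replacing the explicit factor $u_i$ with $(W_1u)_i$, $(W_2u)_i$ and $(W_3u)_i$, respectively. By (12), $\sum_k(k_i+1)w_k\|F_{k+e_i}\|^2=\bar n_i$. Since $W_1^2\Sigma$ has a constant diagonal, the Cauchy–Schwarz inequality gives
$$|T_1|\le U_1\big(E\,\mathrm{tr}(W_1^2\Sigma)\big)^{1/2}.\tag{22}$$

*Step 4: Integration by parts.* For smooth $f$ whose first derivatives grow at most polynomially,
$$\mathbb E[(W_3u)_if]=\sum_r(W_3\Sigma)_{ir}\,\mathbb E[\partial f/\partial\bar u_r].$$
Apply this identity to those terms of $T_3$ that have $k_i=0$, with
$$f=\pi_{\mathcal F}\,w_k\,\langle F_k,Z_i^\dagger F_{k+e_i}\rangle .$$
The vector $Z_i^\dagger F_{k+e_i}$ is holomorphic in $u$, so no derivative falls on it. Therefore
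$$\frac{\partial f}{\partial\bar u_r}=\pi_{\mathcal F}\,w_k\,\langle S_{r,k},Z_i^\dagger F_{k+e_i}\rangle,\qquad S_{r,k}=\frac{\partial F_k}{\partial u_r}+\frac{\partial\log(\pi_{\mathcal F}w_k)}{\partial u_r}\,F_k .$$
Points where $\pi_{\mathcal F}=0$ contribute nothing, because its gradient also vanishes there. We conclude that
$$T_2+T_3=\mathsf M\Big[\sum_{i\notin\mathcal F}\sqrt{k_i+1}\,\langle\xi_{i,k},Z_i^\dagger F_{k+e_i}\rangle\Big].$$
Here $\xi_{i,k}=\overline{((W_2+W_3)u)_i}\,F_k$ if $k_i\ge1$. If $k_i=0$, then $\xi_{i,k}$ equals
$$\xi^0_{i,k}=\overline{(W_2u)_i}\,F_k+\sum_r\overline{(W_3\Sigma)_{ir}}\,S_{r,k}.$$
Since $w_{k+e_i}=(1-|v_i|^2)w_k$, the Cauchy–Schwarz inequality gives
$$|T_2+T_3|^2\le U_2^2\;\mathsf M\Big[\sum_{i\notin\mathcal F}\frac{k_i+1}{1-|v_i|^2}\,\|\xi_{i,k}\|^2\Big].\tag{23}$$

For $k_i\ge1$ we have $k_i+1\le2k_i$. By (12), these terms contribute at most
$$2E\,\mathrm{tr}\big((W_2+W_3)^2\Sigma\big)\tag{24}$$
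to the average in (23). Put $\theta_0=(1-\delta/G)^{-1}$. The terms with $k_i=0$ contribute at most $\theta_0\,\mathsf M[\sum_i\|\xi_{i,k}^0\|^2]$, where we have dropped the restrictions $k_i=0$ and $i\notin\mathcal F$.

*Step 5: Bounding the score.* Consider the component of $F_k$ along $|k+j\rangle|j\rangle$, and put $n_r=k_r+j_r$. The corresponding component of $S_{r,k}$ is obtained by multiplying it by
$$s_r=\mathbf 1\{r\notin\mathcal F\}\,\frac{j_r-n_r|u_r|^2}{u_r(1-|u_r|^2)}+\frac{\partial\log\pi_{\mathcal F}}{\partial u_r}.$$
The squared modulus of that component of $F_k$, multiplied by $\pi_{\mathcal F}w_k$, is the probability of $(\mathcal F,k,j)$ given $u$ and $n$.

Condition further on the input pattern $(n_r)$. The pairs formed by the flag of mode $r$ and the count $j_r$ are then independent across $r$. On an unflagged mode, $j_r$ is binomial with parameters $n_r$ and $|u_r|^2$. The $s_r$ are therefore conditionally independent and centered, with conditional second moments at most
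$$\theta_0\,n_r+\frac Gt\,\zeta'(|h_r^0|)^2 .$$
The second term has mean at most $16GM^{-4}/(t\delta)\le M^{-4}/(t\eta)$. Moreover,
$$\sum_{n\ge1}q_n\le\min\{1,mE\}\le\eta ME .$$
All cross terms in $\mathsf M[\|\xi^0_{i,k}\|^2]$ vanish, and $W_3^2\Sigma^2$ has a constant diagonal. The terms with $k_i=0$ thus contribute at most
$$\theta_t\,\mathrm{tr}\big(W_2^2\Sigma+E\,W_3^2\Sigma^2\big),\qquad \theta_t=\theta_0^2\Big(1+\frac1{tM}\Big).\tag{25}$$

*Step 6: Choosing the matrices.* On the eigenspace of $\Sigma$ with eigenvalue $\sigma$, choose
$$W_1=1-w,\qquad W_2=\frac{w\,\sigma E}{1+\sigma E},\qquad W_3=\frac{w}{1+\sigma E},$$
where $w=w(\sigma)$ is real. Then $W_2^2\sigma+EW_3^2\sigma^2=w^2E\sigma z(\sigma)$. Insert (22)–(25) in (21) and maximize over $U_1$ and $U_2$. The result is a sum over the eigenvalues, with terms
$$E\sigma\Big[\frac{(1-w)^2}{s}+\frac{w^2y}{1-s}\Big],\qquad y=\frac{\theta_tz(\sigma)+2}{x}.$$
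The minimum over $w$ is $E\sigma/(s+(1-s)/y)$. Integrating over $s$ and $t$, we obtain
$$\bar D\le E\sum_l\sigma_l\int_0^1\psi\Big(\frac{\theta_t\,z(t\sigma_l)+2}{x}\Big)dt .\tag{26}$$

For every $z\ge0$, (4) gives
$$\psi\Big(\frac{\theta_tz+2}x\Big)\le\log\Big(1+\frac zx\Big)+\log\theta_t+O\big((1+z)^{-1/2}\big).$$
We have $\log\theta_0\le\delta/N$ and $\int_0^1\log(1+1/(tM))\,dt=O((\log M)/M)$. Hence $\int_0^1\log\theta_t\,dt=O(\delta)$. Also $(1+z(\sigma))^{-1}\le(1+\sigma)^{-1}+E$, which gives
$$\int_0^1\big(1+z(t\sigma_l)\big)^{-1/2}dt\le2(1+\sigma_l)^{-1/2}+\sqrt E .$$
Since $\sigma_l=\eta m\,\kappa_l/\kappa$, (26) yields $\bar D\le\eta mE\,[\Gamma(E)+O(\varepsilon)]$. Together with Step 2 and Lemma 1, this proves the upper bound in (10). ∎
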